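\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\newsection}[1]{\setcounter{equation}{0}\section{#1}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\clb}{{\cal B}}
\newcommand{\cld}{{\cal D}}
\newcommand{\clg}{{\cal G}}
\newcommand{\clk}{{\cal K}}
\newcommand{\cll}{{\cal L}}
\newcommand{\ots}{\otimes}
\newcommand{\raro}{\rightarrow}
\newcommand{\seq}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ran}{\mathrm{ran}\,}
\newcommand{\prf}{\noindent{\it Proof\/}: }
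\def \qed {\mbox{}\hfill $\Box$\vspace{1ex}}

\begin{document}

\title{Regular Operators and Quantum Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2ex}

\begin{quotation}
\centerline{\bf Abstract}
We prove that every locally bounded measurable representation of a
locally compact quantum group $\IG$, unitary or not, is a regular
operator over $C_0(\IG)$, and that it lifts to the universal
$C^*$-algebra. Covariant systems of coordinate functions are also
shown to be regular. More generally, over $C_0(\IG)$ every closed
semiregular operator with a locally invariant domain is regular, and
we characterize the actions of $\IG$ that have this property. For an
arbitrary action, regularity of such an operator can be tested on the
crossed product. On a full crossed product it can be tested in the
regular representation. Finally, we show that a differential operator
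of local type on a Lie groupoid is regular over the full $C^*$-algebra
as soon as its weak and strong extensions agree on each fibre. No
ellipticity is needed, and on a Lie group the condition always
holds.\\[1ex]
{\bf AMS Subject Classification No.:} 46L08, 46L67, 47C15, 22A22
\end{quotation}

\newsection{Introduction}\label{s1}
Regular operators take the place of closed operators in the theory of
Hilbert $C^*$-modules. Baaj \& Julg (\cite{bj}) used them to describe
cycles in KK-theory. Woronowicz (\cite{wo1}) came to them through
noncompact quantum groups, whose coordinate functions are unbounded.
An operator $T$, defined on a dense submodule of a Hilbert module $E$
and with values in a Hilbert module $F$, is called {\em semiregular}
if $T^*$ is densely defined. It is {\em regular} if, in addition, it
is closed and $I+T^*T$ has dense range.

Semiregular operators were singled out by Pal (\cite{pal}), who asked
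for workable conditions under which they are regular. Among the
examples that motivate his question are the coordinate functions and
the representations of noncompact quantum groups. He showed that a
closed semiregular operator on an abelian $C^*$-algebra, or on a
$C^*$-algebra of compact operators, is always regular. Frank \&
Sharifi (\cite{fs}) proved that, if all Hilbert modules are allowed,
this happens only for algebras of compact operators. The strongest
general criterion available is the local-global principle of Pierrot
(\cite{pi}) and Kaad \& Lesch (\cite{kl}), stated below as
theorem~\ref{t1.1}. It asks for a selfadjointness proof in every
irreducible representation. For the $C^*$-algebra of a general quantum
group, or of a foliation, these representations are out of reach, and
a single faithful representation is not enough (see
example~\ref{t2.3}). Regularity over such algebras has been proved for
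particular quantum groups (\cite{wo1}, \cite{df}), and for special
classes of operators, such as generators of one-parameter groups and
elliptic operators (\cite{wn}, \cite{vas}, \cite{as}).

In this paper we answer Pal's question for his motivating examples,
for all locally compact quantum groups at once. The method is to use
the symmetry of the {\em domain}, and it requires no knowledge of the
irreducible representations. The results are as follows.
\begin{enumerate}
\item Let a locally compact quantum group $\IG$ act on a $C^*$-algebra
$B$, and let $T$ be a closed semiregular operator whose domain is
locally invariant. For a group acting on separable modules, it is
enough that each group element maps the domain onto itself. Then $T$
is regular if and only if it becomes regular over the crossed product.
If $B$ is itself a full crossed product, it suffices to test $T$ in the
regular representation (theorem~\ref{t3.3} and corollary~\ref{t3.4}).
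\item We determine the actions for which every such $T$ is regular
(theorem~\ref{t4.3}). They include the action of any $\IG$ on itself,
and the actions on quantum homogeneous spaces. The case of the trivial
group is the theorem of Pal and Frank--Sharifi on compact operators.
\item Every locally bounded measurable representation of $\IG$ is a
regular operator over $C_0(\IG)$, and has a unique lift to the
universal $C^*$-algebra (theorem~\ref{t5.3}). Covariant systems of
coordinate functions are regular too (theorem~\ref{t5.4}).
\item On a Lie groupoid, there is a fibrewise criterion for a
differential operator of local type to be regular over the full
$C^*$-algebra (theorem~\ref{t6.3}). On a Lie group every such operator
is regular (corollary~\ref{t6.4}).
\end{enumerate}

The third result is the quantum form of the theorem that measurable
representations are continuous. It is due to Woronowicz (\cite{wo2})
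for unitary representations; see Brannan, Daws \& Samei (\cite{bds})
for bounded invertible ones. The usual argument solves the equation
$(\id\ots\Delta)(X)=X_{12}X_{13}$ for $X_{12}$ inside a multiplier
algebra. That is not possible for unbounded operators, whose products
need not be regular. Instead we use Fell's absorption principle to see
that $(\id\ots\Delta)(X)$ is regular, and then exhibit the graph of
$X$ as a retract of the graph of $(\id\ots\Delta)(X)$. A related way
of transferring estimates from the regular representation of a Lie
group to other representations appears in Goodman (\cite{go}).

\vspace{1ex}

{\bf Notations}. Inner products are linear in the second variable, and
$\odot$ is the algebraic tensor product. We write $\cll(E,F)$ for the
adjointable operators, $D(T)$ for the domain of $T$ and $\Gamma(T)$
for its graph. A vector $\eta$ in a Hilbert space gives the functional
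$\eta^*=\lgl\eta,\cdot\rgl$. Representations of $C^*$-algebras are
nondegenerate, and `complemented' means orthogonally complemented.
Nothing is assumed separable unless we say so.

Two facts from Lance (\cite{la}, 3.2, 9.3 and 9.5) will be used
throughout. The range of an adjointable operator is complemented if it
is closed. A closed semiregular operator is regular if and only if its
graph is complemented.

Let $\pi$ be a representation of $B$ on a Hilbert $C$-module $Y$. For a
Hilbert $B$-module $E$ put $E_\pi=E\ots_\pi Y$. For a closed submodule
$N$ of $E$, let $N_\pi$ be the closure of $N\odot Y$ in $E_\pi$. If $T$
is closed and semiregular, then $\Gamma(T)_\pi$ is the graph of a closed
semiregular operator $T_\pi$, and $(T^*)_\pi\seq(T_\pi)^*$. If $T$ is
regular with graph projection $p$, then $T_\pi$ is regular with graph
projection $p\ots1$, and $(T^*)_\pi=(T_\pi)^*$. For a representation
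$\rho$ of $C$ one has $(T_\pi)_\rho=T_{\pi\ots_\rho1}$.

\vspace{1ex}

We close this section with the local-global principle.
\begin{thm}[\cite{pi}, \cite{kl}]\label{t1.1}
A closed semiregular operator $T$ between Hilbert $B$-modules is regular
if and only if $(T_\pi)^*=(T^*)_\pi$ for every irreducible
representation $\pi$ of $B$.
\end{thm}
The form with irreducible representations is Pierrot's; Kaad \& Lesch
use all cyclic ones. The automatic regularity results of
sections~\ref{s4} and~\ref{s5} do not depend on this theorem.

\newsection{Domains of regular operators}\label{s2}
Our first lemma says that regularity is a property of the domain, and
that it passes to adjointable images. It is a variant of the graph
criterion of \cite{wo1}; compare also section~2 of \cite{kl}.

\begin{lmma}\label{t2.1}
Let $T:E\raro F$ be closed and semiregular. Suppose that
$D(T)=\kappa D(S)$, where $S:E'\raro F'$ is regular and
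$\kappa\in\cll(E',E)$. Then $T$ is regular.
\end{lmma}
\prf
Compose the graph projection of $S$ with the projection onto $E'$ and
then with $\kappa$. This gives an adjointable operator $R$ with range
$D(T)$. The operator $TR$ is closed and everywhere defined, hence
bounded. For $y\in D(T^*)$ we have $\lgl TRx,y\rgl=\lgl x,R^*T^*y\rgl$,
so that $\|R^*T^*y\|\leq\|TR\|\,\|y\|$. As $D(T^*)$ is dense, $TR$ is
adjointable. Thus $\Gamma(T)$ is the closed range of the adjointable
operator $x\mapsto(Rx,TRx)$.\qed

The next lemma constructs a regular operator, without assuming that a
semiregular one is given.

\begin{lmma}\label{t2.2}
Let $S:E'\raro F'$ be regular. Let $\iota_1\in\cll(E,E')$ and
$\iota_2\in\cll(F,F')$ have adjointable left inverses $\kappa_1$ and
$\kappa_2$, and put $\iota=\iota_1\oplus\iota_2$,
$\kappa=\kappa_1\oplus\kappa_2$. Suppose that
$(\iota\kappa\ots1)\Gamma(S_\rho)\seq\Gamma(S_\rho)$ for some faithful
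representation $\rho$. Then there is a regular operator $T:E\raro F$
such that
\[
\Gamma(T_\pi)=(\kappa\ots1)\Gamma(S_\pi)
\quad\mbox{for every representation }\pi.
\]
\end{lmma}
\prf
Let $p$ be the graph projection of $S$. Since $\rho$ is faithful,
$(1-p)\iota\kappa p=0$. Hence $q=\kappa p\iota$ satisfies
$q\kappa p=\kappa p$. So $q$ is an idempotent with range
$N=\kappa\Gamma(S)$. In particular $N$ is closed, and
$\iota N\seq\Gamma(S)$. If $(0,y)\in N$, then
$(0,\iota_2y)\in\Gamma(S)$, and so $y=0$. Thus $N$ is the graph of a
closed operator $T$. Its domain $\kappa_1D(S)$ is dense because
$\kappa_1$ is onto. For $x\in D(T)$ and $y\in D(S^*)$,
\[
\lgl\iota_2^*y,Tx\rgl=\lgl y,S\iota_1x\rgl=\lgl\iota_1^*S^*y,x\rgl.
\]
Since $\iota_2^*$ is onto, $T^*$ is densely defined. By
lemma~\ref{t2.1}, $T$ is regular. Finally, $q\ots1$ is an idempotent
with range $(\kappa\ots1)\Gamma(S_\pi)$. This range is therefore
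closed, and it equals $N_\pi$.\qed

The following example shows what can go wrong on a group
$C^*$-algebra, even for an invariant differential operator.

\begin{xmpl}\label{t2.3}
{\rm
Let $G$ be the Heisenberg group, with Lie algebra given by
$[X_1,X_2]=X_3$. Consider the symmetric element
\[
P=-X_1^2-X_2^4+(1+iX_3)(-X_1^2-X_2^2)^3
\]
of the enveloping algebra. Let $T$ be the closure of $P$ on
$C_c^\infty(G)\seq C^*(G)$. Then $T$ is selfadjoint in the regular
representation of $G$, but $T$ is not regular.
}
\end{xmpl}
\prf
In the Schr\"odinger representation $\pi_t$, $t\neq0$, the operator
$T_{\pi_t}$ is the closure of
\[
-\frac{d^2}{ds^2}-t^4s^4+(1-t)\Bigl(-\frac{d^2}{ds^2}+t^2s^2\Bigr)^3
\]
on the Schwartz space. For $t\neq1$ it is selfadjoint, by the
Kato--Rellich theorem. For $t=1$ it is not (\cite{rs}, theorem~X.9).
The regular representation is faithful, and is a direct integral of
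multiples of the $\pi_t$ with $t\neq0,1$. This gives the first claim.
If $T$ were regular, the graph projections of $T$ and $T^*$ would agree
in this faithful representation. Then $T=T^*$, and $T_{\pi_1}$ would be
selfadjoint.\qed

\newsection{Operators with invariant domain}\label{s3}
From now on $\IG$ is a locally compact quantum group in the sense of
Kustermans \& Vaes (\cite{kv}), with comultiplication $\Delta$. We put
$H=L^2(\IG)$ and $A=C_0(\IG)\seq L^\infty(\IG)\seq\clb(H)$. The right
multiplicative unitary $V$ lies in $M(\clb_0(H)\ots A)=\cll(H\ots A)$,
and
\[
\Delta(x)=V(x\ots1)V^*\quad(x\in L^\infty(\IG)),\qquad
(\id\ots\Delta)(V)=V_{12}V_{13}.
\]
An {\em action} of $\IG$ on $B$ is a nondegenerate homomorphism
$\delta:B\raro M(A\ots B)$ such that
$(\id\ots\delta)\delta=(\Delta\ots\id)\delta$ and the closed span of
$\delta(B)(A\ots1)$ is $A\ots B$. It need not be injective. We regard
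$\delta$ as a representation of $B$ on the Hilbert $B$-module
$H\ots B$.

A Hilbert $B$-module $E$ is {\em equivariant} (\cite{bs}, \cite{va}) if
it carries a coassociative linear map
$\delta_E:E\raro\cll(A\ots B,A\ots E)$ such that
\[
\delta_E(xb)=\delta_E(x)\delta(b),\qquad
\delta_E(x)^*\delta_E(y)=\delta(\lgl x,y\rgl),
\]
and $\delta_E(E)(A\ots B)$ is total in $A\ots E$. The map
$x\ots\zeta\mapsto\delta_E(x)\zeta$ then identifies $E_\delta$ with
$H\ots E$. If $K$ is a Hilbert space, $K\ots E$ is again equivariant,
with $\IG$ acting trivially on $K$. A closed submodule $N$ of $E$ is
{\em invariant} if $N_\delta=H\ots N$. A closed operator between
equivariant modules is invariant if its graph is. We need a much weaker
condition.

\begin{dfn}\label{t3.1}
Let $T:E\raro F$ be closed and semiregular, with $E$ equivariant and
$F$ arbitrary. We say that $T$ has {\em locally invariant domain} if
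there are vectors $\xi,\eta\in H$ with $\lgl\eta,\xi\rgl=1$ such that
\[
\xi\ots D(T)\seq D(T_\delta),\qquad
(\eta^*\ots1)D(T_\delta)\seq D(T).
\]
\end{dfn}

Invariant operators clearly have this property. For a group, it follows
from invariance of the domain as a set.

\begin{ppsn}\label{t3.2}
Let $\alpha$ denote compatible continuous actions of a locally compact
group $G$ on $B$ and on $E$. Let $E$ and $F$ be separable, and let
$T:E\raro F$ be closed and semiregular. If $\alpha_gD(T)=D(T)$ for all
$g\in G$, then $T$ has locally invariant domain.
\end{ppsn}
\prf
Let $\cld$ be $D(T)$ with the graph inner product. It is a separable
Hilbert $B$-module, and each $\alpha_g$ is bounded on $\cld$ by the
closed graph theorem. The formula
\[
\|x\|_\cld=\sup\{\|\lgl v+T^*w,x\rgl\|:\;
v\in E,\ w\in D(T^*),\ \|(v,w)\|\leq1\}
\]
shows that $\|\cdot\|_\cld$ is lower semicontinuous for the norm of
$E$. Hence $g\mapsto\|\alpha_g\|_\cld$ is lower semicontinuous. By
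Baire's theorem it is bounded on an open set. Being submultiplicative,
it is bounded on compact sets.

Next we show that the action on $\cld$ is continuous. Fix $x\in\cld$, a
relatively compact nonempty open set $O\seq G$, and $\epsilon>0$. If
$\{x_n\}$ is dense in $\cld$, the closed sets
$\{g:\|\alpha_gx-x_n\|_\cld\leq\epsilon\}$ cover $G$. One of them has
an interior point $h\in O$. For $g$ near the identity we get
$\|\alpha_gx-x\|_\cld\leq2\epsilon\|\alpha_{h^{-1}}\|_\cld$, and the
last factor has a bound independent of $\epsilon$.

Here $\delta_E(x)$ is the function $g\mapsto\alpha_{g^{-1}}x$. So
$D(T_\delta)$ is the completion of the span of the functions
$g\mapsto\alpha_{g^{-1}}(x)f(g)$, with $x\in\cld$ and $f\in C_c(G,B)$,
for the inner product
\[
[\phi,\phi]=\int_G\lgl\phi(g),\phi(g)\rgl_g\,dg,\qquad
\lgl x,y\rgl_g:=\alpha_{g^{-1}}(\lgl\alpha_gx,\alpha_gy\rgl_\cld).
\]
Each $\lgl\cdot,\cdot\rgl_g$ is a $B$-valued inner product on $\cld$.
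For $g$ in a compact set $L$, the corresponding norms are uniformly
equivalent. A bounded module map $R$ satisfies
$\lgl Rx,Rx\rgl\leq\|R\|^2\lgl x,x\rgl$ (\cite{pa}, theorem~2.8).
Applied to the identity of $\cld$, this gives a constant $c$ with
\[
c^{-1}\lgl x,x\rgl_\cld\leq\lgl x,x\rgl_g\leq c\lgl x,x\rgl_\cld,
\qquad g\in L.
\]
By continuity of the action and a partition of unity, any element of
$C_c(G,\cld)$ is a uniform limit of functions in the above span, with
supports in a fixed compact set. Hence $C_c(G,\cld)$ is a core for
$T_\delta$. Take a unit vector $\xi\in C_c(G)$, with support $L$. Then
$\xi\ots\cld\seq D(T_\delta)$, and for $\phi\in C_c(G,\cld)$,
\[
\Bigl\|\int\ol{\xi(g)}\phi(g)\,dg\Bigr\|_\cld^2\leq
\Bigl\|\int_L\lgl\phi(g),\phi(g)\rgl_\cld\,dg\Bigr\|
\leq c\,\|[\phi,\phi]\|.
\]
Therefore $\xi^*\ots1$ maps $D(T_\delta)$ into $\cld$.\qed

Let $\pi$ be a representation of $B$ on a Hilbert $C$-module. We say
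that $\delta$ {\em factors through} $\pi$ if $\delta$ is unitarily
equivalent to $\pi\ots_\rho1$ for some representation $\rho$ of $C$ on
a Hilbert $B$-module. Of course $\delta$ factors through itself.

\begin{thm}\label{t3.3}
Let $T$ be a closed semiregular operator with locally invariant domain,
and suppose that $\delta$ factors through $\pi$. The following are
equivalent:
\begin{enumerate}
\item $T$ is regular,
\item $T_\pi$ is regular,
\item $(T_\omega)^*=(T^*)_\omega$ for all representations
$\omega=\pi\ots_\tau1$, where $\tau$ is an irreducible representation
of $C$.
\end{enumerate}
\end{thm}
\prf
The first statement implies the other two. Assume the second. Then
$(T_\pi)_\rho$ is regular, and so is $T_\delta$. Since
$x=(\eta^*\ots1)(\xi\ots x)$, definition~\ref{t3.1} gives
$D(T)=(\eta^*\ots1)D(T_\delta)$. By lemma~\ref{t2.1}, $T$ is regular.
Finally, we always have
$(T^*)_\omega\seq((T_\pi)^*)_\tau\seq(T_\omega)^*$. So the third
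statement implies the second, by theorem~\ref{t1.1} applied to
$T_\pi$.\qed

\begin{crlre}\label{t3.4}
Let $T$ be a closed semiregular operator over $B$ with locally invariant
domain.
\begin{enumerate}
\item $T$ is regular if and only if its extension over the reduced
crossed product $\IG\ltimes_rB$ is regular.
\item Suppose that $B$ is the full crossed product of a $C^*$-algebra
$C$ by a locally compact quantum group, and that $\delta$ is the dual
action. Then $T$ is regular if and only if it is regular in the regular
representation of $B$ on $H\ots C$.
\end{enumerate}
\end{crlre}
\prf
1. The reduced crossed product is a nondegenerate subalgebra of
$\cll(H\ots B)$ on which $\delta(B)$ acts by multipliers. So $\delta$
factors through $B\raro M(\IG\ltimes_rB)$.

2. Let $\alpha$ be the action on $C$, let $W$ be the left
multiplicative unitary of the quantum group acting on $C$, and let
$(j,U)$ be the universal covariant pair in $B$. Thus
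\[
(\id\ots j)\alpha(c)=U^*(1\ots j(c))U,\qquad
W_{12}^*U_{23}W_{12}=U_{13}U_{23}.
\]
The regular representation $\pi$ is given by the pair
$(\alpha,W\ots1)$. Conjugation by $U$ turns $\pi\ots_j1$ into the
representation given by the pair $(1\ots j,W_{12}U_{13})$, and this is
the dual action.\qed

In the second case it is therefore enough to look at representations
induced from irreducible representations of $C$. If $C$ is abelian,
there is one of these for each point of its spectrum, however
complicated the spectrum of $B$ may be.

\newsection{Automatic regularity}\label{s4}
In this section we find the actions for which no test is needed at all.

\begin{dfn}\label{t4.1}
An action $\delta$ is {\em strong Feller} if $\delta(b_i)\zeta$
converges for every bounded increasing net $\{b_i\}$ of positive
elements of $B$ and every $\zeta\in H\ots B$.
\end{dfn}

For a group acting on a space, this says that averaging against an
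$L^1$-function on the group makes bounded semicontinuous functions
continuous, which explains the name. The condition is modelled on the
strictness property in Vaes' construction of quantum homogeneous spaces
(\cite{va}, theorem~6.1).

\begin{lmma}\label{t4.2}
If $\delta$ is strong Feller, then $N_\delta$ is complemented in
$E_\delta$ for every closed submodule $N$ of every Hilbert $B$-module
$E$. Conversely, if this holds for $E=\ell^2\ots B$, then $\delta$ is
strong Feller.
\end{lmma}
\prf
Let $\delta$ be strong Feller. Take an increasing approximate identity
$\{e_i\}$ of the algebra $\clk(N)\seq\clk(E)$ of compact operators on
$N$. For $x\in E$ put $b_i=\lgl x,e_ix\rgl$. For $i\leq j$ we have
$0\leq e_j-e_i\leq1$, and hence
\[
\|(e_j-e_i)x\ots\zeta\|^2\leq\|\lgl\zeta,\delta(b_j-b_i)\zeta\rgl\|.
\]
So $e_i\ots1$ converges pointwise on $E_\delta$. The limit is
selfadjoint, has range in $N_\delta$, and is the identity on
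$N_\delta$. It is the required projection.

For the converse it is enough to treat sequences
$0=b_0\leq b_1\leq\cdots\leq1$, because a net that is not Cauchy
contains an increasing sequence that is not Cauchy. Put
$c_n=(b_n-b_{n-1})^{1/2}$ and $Z=H\ots B$. By the Cauchy--Schwarz
inequality, the formulas
\[
R(\{x_n\})=\sum c_nx_n,\qquad R'(\{\zeta_n\})=\sum\delta(c_n)\zeta_n
\]
define contractive module maps $R:\ell^2\ots B\raro B$ and
$R':\ell^2\ots Z\raro Z$. Moreover $\Gamma(R)_\delta=\Gamma(R')$, so
$\Gamma(R')$ is complemented. The two coordinate maps on $\Gamma(R')$
are then adjointable, and the first is bijective. Hence $R'$ is
adjointable. Necessarily $R'^*\zeta=\{\delta(c_n)\zeta\}$, so that
$\sum\lgl\zeta,\delta(c_n^2)\zeta\rgl$ converges in norm. Since
$\|\delta(b_m-b_n)\zeta\|^2\leq\|\lgl\zeta,\delta(b_m-b_n)\zeta\rgl\|$
for $m\geq n$, the sequence $\delta(b_n)\zeta$ converges.\qed

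\begin{thm}\label{t4.3}
For an action $\delta$ of $\IG$ on $B$, the following are equivalent:
\begin{enumerate}
\item $\delta$ is strong Feller,
\item every closed semiregular operator over $B$ with locally invariant
domain is regular,
\item every invariant closed semiregular operator between equivariant
Hilbert $B$-modules is regular,
\item every invariant closed submodule of an equivariant Hilbert
$B$-module is complemented.
\end{enumerate}
\end{thm}
\prf
$1\Rightarrow2$. By lemma~\ref{t4.2}, $\Gamma(T)_\delta$ is
complemented, so $T_\delta$ is regular. Now apply theorem~\ref{t3.3}
with $\pi=\delta$.

$2\Rightarrow3$ is clear.

$3\Rightarrow4$. We turn a submodule into a boundary condition, as in
the examples of \cite{hil} and \cite{pal}. Let $K$ be the Sobolev space
$H^1(0,1)$, and let $k:K\raro L^2(0,1)$ be the inclusion. Write
$K=\IC e\oplus K_0$, where $K_0=\{f:f(0)=0\}$ and $e$ is a unit vector
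orthogonal to $K_0$. Both $kK_0$ and $\ran k^*$ are dense. Let $N$ be
an invariant closed submodule of $E$. Then
\[
\Gamma=\{((k\ots1)y,y):\;y\in(e\ots N)\oplus(K_0\ots E)\}
\]
is an invariant closed submodule of $(L^2(0,1)\oplus K)\ots E$. Since
$k^*\ots1$ has dense range, $k\ots1$ is injective, so $\Gamma$ is the
graph of an operator $T$. The domain of $T$ contains $kK_0\odot E$, and
that of $T^*$ contains $\ran(k^*\ots1)$. So $T$ is semiregular, and
hence regular. Now $N$ is the image of the complemented submodule
$\Gamma$ under the adjointable map $(x,y)\mapsto(e^*\ots1)y$. Being
closed, $N$ is complemented.

$4\Rightarrow1$. Let $\delta_0$ be the equivariant structure on
$Z=H\ots B$ that is trivial on $H$. With the legs in the order $A,H,B$,
put $\delta_Z(\zeta)=V_{21}^*\delta_0(\zeta)$. This is another
equivariant structure, because
$(\Delta\ots\id)(V_{21}^*)=V_{32}^*V_{31}^*$. The identity
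$(\id\ots\delta)\delta(b)=V_{12}\delta(b)_{13}V_{12}^*$ gives
$\delta_0(\delta(b)\zeta)=V_{21}\delta(b)_{23}V_{21}^*\delta_0(\zeta)$,
that is,
\[
\delta_Z(\delta(b)\zeta)=(1\ots\delta(b))\delta_Z(\zeta).
\]
Let $N$ be any closed submodule of $\ell^2\ots B$. For $x\in N$,
consider the adjointable map $t_x:\zeta\mapsto x\ots\zeta$ from $Z$ to
$(\ell^2\ots B)_\delta=\ell^2\ots Z$. By the last formula,
$\delta_{\ell^2\ots Z}(t_x\zeta)=(1\ots t_x)\delta_Z(\zeta)$. The
ranges of the $t_x$ span a dense submodule of $N_\delta$, so $N_\delta$
is invariant. Hence it is complemented, and lemma~\ref{t4.2}
applies.\qed

If $\IG$ is trivial, the fourth condition characterizes the
$C^*$-algebras of compact operators (Magajna \cite{ma}, Schweizer
\cite{sc}). We then recover theorem~5.8 of \cite{pal} and its converse
in \cite{fs}. For nontrivial $\IG$ there are many more examples.

Let $(A^u,\Delta^u)$ be the universal $C^*$-algebra $C_0^u(\IG)$ with
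its comultiplication. We write $\lambda$ for the canonical
representations of $A$ and of $A^u$ on $H$. By \cite{ku}, there are
unitaries $V^u\in M(\clb_0(H)\ots A^u)$ and
$W^u\in M(A^u\ots\clb_0(H))$ with
\begin{equation}\label{e4.1}
\begin{array}{rcl}
(\lambda\ots\id)\Delta^u(a)&=&V^u(\lambda(a)\ots1)V^{u*},\\
(\id\ots\lambda)\Delta^u(a)&=&W^{u*}(1\ots\lambda(a))W^u.
\end{array}
\end{equation}
The translation actions on $A$ and $A^u$ are $\Delta$ and
$(\lambda\ots\id)\Delta^u$.

\begin{crlre}\label{t4.4}
In each of the following cases, every closed semiregular operator over
$B$ with locally invariant domain is regular:
\begin{enumerate}
\item $B=C_0(\IG)$ or $B=C_0^u(\IG)$, for any $\IG$; in particular
$B=C_r^*(G)$ or $C^*(G)$ for a locally compact group $G$,
\item $\IG\ltimes_rB$ is an algebra of compact operators, as happens
for ergodic actions of compact quantum groups {\rm(\cite{bo})},
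\item $B$ is a quantum homogeneous space in the sense of Vaes
{\rm(\cite{va}, theorem~6.1)} and Kasprzak
{\rm(\cite{kas}, definition~3.1)}.
\end{enumerate}
\end{crlre}
\prf
In the first case $\delta$ is equivalent to $\lambda\ots1$, so it
factors through a representation $\pi$ on a Hilbert space. In the second
it factors through a representation $\pi$ on a Hilbert module over an
algebra of compact operators. Either way $N_\pi$ is complemented for
every closed submodule $N$ (\cite{ma}), and hence so is $N_\delta$. Thus
$\delta$ is strong Feller by lemma~\ref{t4.2}.

In the third case, by definition, $\delta$ extends to a von Neumann
algebra containing $B$, and the extension is continuous on bounded sets
from the strong$^*$ topology to the strict topology of
$\cll(H\ots B)$. Bounded increasing nets converge strongly, so $\delta$
is again strong Feller.\qed

\newsection{Representations and coordinate functions}\label{s5}
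Coordinate functions and representations are usually given as closed
operators on a Hilbert space, and then even their semiregularity has to
be proved. In this section we derive regularity directly from the
formula for the comultiplication.

Let $K_1$ and $K_2$ be Hilbert spaces. A closed densely defined operator
$T:K_1\ots H\raro K_2\ots H$ will be called {\em measurable} if its
graph projection lies in
$\clb(K_1\oplus K_2)\bar\ots L^\infty(\IG)$. This is affiliation in the
sense of von Neumann algebras. We put
\[
\Delta T:=(\id\ots\Delta)(T)=V_{23}T_{12}V_{23}^*.
\]
We say that $T$ is {\em regular over} $C_0(\IG)$ if
$T=\tilde T_\lambda$ for a regular operator
$\tilde T:K_1\ots A\raro K_2\ots A$. Such a $\tilde T$ is unique. For
$\xi\in H$, the operator that inserts $\xi$ as the $i$th leg of a
tensor is denoted by $\xi_i$.

\begin{lmma}\label{t5.1}
Let $T$ be measurable. Suppose that $\xi,\eta\in H$ and
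$\sigma,\theta\in\clb(K_2,K_2\ots H)$ satisfy $\lgl\eta,\xi\rgl=1$,
$\theta^*\sigma=1$ and
\begin{equation}\label{e5.1}
\sigma_{12}T\seq(\Delta T)\xi_2,\qquad
\eta_2T^*\seq(\Delta T)^*\theta_{12}.
\end{equation}
Then $T$ is regular over $C_0(\IG)$.
\end{lmma}
\prf
The operator $S=V_{23}(T\ots1)V_{23}^*$ from $K_1\ots H\ots A$ to
$K_2\ots H\ots A$ is regular, and $S_\lambda=\Delta T$. Put
$\iota=\xi_2\oplus\sigma_{12}$ and
$\kappa=\eta_2^*\oplus\theta_{12}^*$. These make sense whether the last
leg is $A$ or $H$. The first inclusion in (\ref{e5.1}) says that
$\iota\Gamma(T)\seq\Gamma(\Delta T)$. The second says that
$\kappa^*\Gamma(T)^\perp\seq\Gamma(\Delta T)^\perp$, that is,
$\kappa\Gamma(\Delta T)\seq\Gamma(T)$. So lemma~\ref{t2.2} applies with
$\rho=\lambda$. It gives a regular operator $\tilde T$ with
$\Gamma(\tilde T_\lambda)=\kappa\Gamma(\Delta T)=\Gamma(T)$.\qed

\begin{dfn}\label{t5.2}
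A {\em measurable representation} of $\IG$ on a Hilbert space $K$ is a
measurable operator $X$ on $K\ots H$ such that
\[
X_{12}X_{13}\seq\Delta X,\qquad X_{13}^*X_{12}^*\seq(\Delta X)^*.
\]
It is {\em locally bounded} if each of the spaces $D(X)$, $D(X^*)$,
$\ran X$ and $\ran X^*$ contains $K\ots\xi$ for a dense set of vectors
$\xi\in H$. The four dense sets may be different.
\end{dfn}

Both inclusions hold if $\Delta X$ is the closure of $X_{12}X_{13}$.
For a group, a measurable homomorphism into the invertible operators on
$K$ that is bounded on compact sets satisfies the definition, with
$\xi$ any vector of compact support. For representations $\pi$ and
$\rho$ of $A^u$ on Hilbert spaces, we write $\pi\rho$ for
$(\pi\ots\rho)\Delta^u$.

\begin{thm}\label{t5.3}
Every locally bounded measurable representation $X$ of $\IG$ is regular
over $C_0(\IG)$. Moreover, there is a unique regular operator $X^u$ on
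$K\ots C_0^u(\IG)$ such that the operators $X_\rho:=(X^u)_\rho$ satisfy
$X_\lambda=X$ and
\begin{equation}\label{e5.2}
(X_\pi)_{12}(X_\rho)_{13}\seq X_{\pi\rho},\qquad
(X_\rho)^*_{13}(X_\pi)^*_{12}\seq(X_{\pi\rho})^*
\end{equation}
for all Hilbert space representations $\pi$ and $\rho$ of
$C_0^u(\IG)$.
\end{thm}
\prf
Choose $\xi,\eta,\xi',\eta'\in H$ with
$\lgl\eta,\xi\rgl=\lgl\eta',\xi'\rgl=1$ and
\[
K\ots\xi\seq D(X),\quad K\ots\eta\seq\ran X^*,\quad
K\ots\xi'\seq\ran X,\quad K\ots\eta'\seq D(X^*).
\]
Define maps $\sigma,\theta,\sigma',\theta'$ from $K$ to $K\ots H$ by
\[
\sigma k=X(k\ots\xi),\quad X^*\theta k=k\ots\eta,\quad
X\sigma'k=k\ots\xi',\quad\theta'k=X^*(k\ots\eta'),
\]
where $\theta k$ and $\sigma'k$ are the solutions orthogonal to the
respective kernels. All four are bounded by the closed graph theorem,
and $\theta^*\sigma=\theta'^*\sigma'=1$. For any Hilbert space $L$, put
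\[
\iota=\xi_2\oplus\sigma_{12},\quad
\kappa=\eta_2^*\oplus\theta_{12}^*,\qquad
\iota'=\sigma'_{13}\oplus\xi'_3,\quad
\kappa'=(\theta'_{13})^*\oplus(\eta'_3)^*.
\]
Here $\iota$ maps $(K\ots L)^2$ to $(K\ots H\ots L)^2$, and $\iota'$
maps it to $(K\ots L\ots H)^2$. We have
$\kappa\iota=\kappa'\iota'=1$. The unprimed maps leave $K$ untouched in
the first summand, and the primed maps leave it untouched in the second.
So each unprimed map commutes with each primed one.

Call a representation $\rho$ of $A^u$ {\em normal} if it is the
composition of $\lambda$ with a normal representation of
$L^\infty(\IG)$. Applying the latter to $X$, we get a closed operator
$X_\rho$, whose graph we denote by $\Gamma_\rho$. By (\ref{e4.1}),
$\lambda\rho$ and $\rho\lambda$ are normal for every $\rho$. If $\pi$
and $\rho$ are normal, so is $\pi\rho$, and (\ref{e5.2}) holds. Indeed,
an inclusion $R_1R_2\seq R_3$ between closed operators says that the
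intersection of the subspaces $\{(f,g,h):g=R_2f\}$ and
$\{(f,g,h):h=R_1g\}$ lies in $\{(f,g,h):h=R_3f\}$, and normal
homomorphisms preserve infima of projections.

Let $\rho$ be normal. Apply (\ref{e5.2}) for the pair $(\lambda,\rho)$
to $\xi_2f$ and $\theta_{12}f'$, where $f\in D(X_\rho)$ and
$f'\in D(X_\rho^*)$. Apply it for the pair $(\rho,\lambda)$ to
$\sigma'_{13}f$ and $\eta'_3f'$. We obtain
\[
\begin{array}{ll}
X_{\lambda\rho}\,\xi_2f=\sigma_{12}X_\rho f,\quad&
X_{\lambda\rho}^*\,\theta_{12}f'=\eta_2X_\rho^*f',\\[.5ex]
X_{\rho\lambda}\,\sigma'_{13}f=\xi'_3X_\rho f,&
X_{\rho\lambda}^*\,\eta'_3f'=\theta'_{13}X_\rho^*f'.
\end{array}
\]
For $\rho=\lambda$ the first line is (\ref{e5.1}), so $X$ is regular
over $C_0(\IG)$. In terms of graphs, the four identities read
\begin{equation}\label{e5.3}
\iota\Gamma_\rho\seq\Gamma_{\lambda\rho},\quad
\kappa\Gamma_{\lambda\rho}\seq\Gamma_\rho,\qquad
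\iota'\Gamma_\rho\seq\Gamma_{\rho\lambda},\quad
\kappa'\Gamma_{\rho\lambda}\seq\Gamma_\rho.
\end{equation}

Now let $\rho$ be arbitrary. Using (\ref{e5.3}) for the normal
representations $\rho\lambda$ and $\lambda\rho$, we get
\[
\iota\kappa'\Gamma_{\rho\lambda}=\kappa'\iota\Gamma_{\rho\lambda}
\seq\kappa'\Gamma_{\lambda\rho\lambda}\seq\Gamma_{\lambda\rho},\qquad
\iota'\kappa\Gamma_{\lambda\rho}=\kappa\iota'\Gamma_{\lambda\rho}
\seq\kappa\Gamma_{\lambda\rho\lambda}\seq\Gamma_{\rho\lambda}.
\]
Together with $\kappa\iota=\kappa'\iota'=1$, this gives
\begin{equation}\label{e5.4}
\kappa'\Gamma_{\rho\lambda}\seq\iota^{-1}\Gamma_{\lambda\rho}
\seq\kappa\Gamma_{\lambda\rho}\seq(\iota')^{-1}\Gamma_{\rho\lambda}
\seq\kappa'\Gamma_{\rho\lambda}.
\end{equation}
So all these spaces are equal, and in particular
$\iota\kappa\Gamma_{\lambda\rho}\seq\Gamma_{\lambda\rho}$. The regular
operator $S=V^u_{23}(X\ots1)V^{u*}_{23}$ on $K\ots H\ots A^u$ has
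$S_\rho=X_{\lambda\rho}$. By lemma~\ref{t2.2}, there is a regular
operator $X^u$ such that the graph of $(X^u)_\rho$ is the space
(\ref{e5.4}), for every $\rho$. By (\ref{e5.3}), $(X^u)_\rho=X_\rho$
when $\rho$ is normal. So we may write $X_\rho$ and $\Gamma_\rho$ in
all cases.

To prove (\ref{e5.2}) in general, let $g=(X_\rho)_{13}f$ and
$h=(X_\pi)_{12}g$. In $K\ots H\ots H_\pi\ots H_\rho\ots H$ consider
\[
\tilde f=\xi_2\sigma'_{15}f,\qquad\tilde g=\xi_2\xi'_5g,\qquad
\tilde h=\sigma_{12}\xi'_5h.
\]
By (\ref{e5.4}), $\tilde g=(X_{\rho\lambda})_{145}\tilde f$ and
$\tilde h=(X_{\lambda\pi})_{123}\tilde g$. As $\lambda\pi$ and
$\rho\lambda$ are normal, $\iota\iota'(f,h)=(\tilde f,\tilde h)$ lies
in $\Gamma_{\lambda\pi\rho\lambda}$. Two more applications of
(\ref{e5.4}) give $(f,h)\in\Gamma_{\pi\rho}$, which is the first
inclusion. Taking orthogonal complements in (\ref{e5.4}), we see that
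\[
X_\rho^*f=g\iff X_{\lambda\rho}^*\theta_{12}f=\eta_2g
\iff X_{\rho\lambda}^*\eta'_3f=\theta'_{13}g.
\]
So the second inclusion follows in the same way, from
$g=(X_\pi)^*_{12}f$, $h=(X_\rho)^*_{13}g$ and the vectors
$\theta_{12}\eta'_5f$, $\eta_2\eta'_5g$ and $\eta_2\theta'_{15}h$.

Finally, any operator with the stated properties agrees with $X^u$ in
all normal representations. It also satisfies (\ref{e5.3}) for every
$\rho$, since only (\ref{e5.2}) was used to derive this. Its graph in
$\rho$ must therefore be $\kappa\Gamma_{\lambda\rho}$, which proves
uniqueness.\qed

We do not know whether local boundedness can be dropped when $K$ is
finite dimensional.

In concrete cases one starts from a Hopf $*$-algebra acting on a dense
subspace $\cld$ of $H$, and the formula for $\Delta$ is known only on
$\cld\odot\cld$. The next theorem is suited to this situation. It does
not require $\cld\odot\cld$ to be a core for anything. Let
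$\cll^\dagger(\cld)$ be the $*$-algebra of linear maps of $\cld$ into
itself that have a formal adjoint $x^\dagger$ of the same kind.

\begin{thm}\label{t5.4}
Let $x_1,\ldots,x_n$ be measurable operators on $H$, and let $T$ be the
column $f\mapsto(x_1f,\ldots,x_nf)$, defined on $\bigcap D(x_j)$. Let
$\cld$ be a dense subspace that is a core for $T$ and for each
$x_j^*$. Suppose there is a left invertible matrix
$u\in M_n(\cll^\dagger(\cld))$ such that, on $\cld\odot\cld$,
\[
\Delta x_i=\sum_ju_{ij}\odot x_j,\qquad
(\Delta x_i)^*=\sum_ju_{ij}^\dagger\odot x_j^*.
\]
Then $T$ is regular over $C_0(\IG)$.
\end{thm}
\prf
The operator $T$ is measurable, and $\Delta T$ is the column of the
$\Delta x_i$. Also $T$ is the adjoint of the row
$(x_1^*,\ldots,x_n^*)$ restricted to $\cld^n$, so $\cld^n$ is a core
for $T^*$. Let $vu=1$, let $\xi=\eta$ be a unit vector in $\cld$, and
define $\sigma,\theta:\IC^n\raro\IC^n\ots H$ by
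\[
\sigma e_j=\sum_ie_i\ots u_{ij}\xi,\qquad
\theta e_j=\sum_ie_i\ots v_{ji}^\dagger\xi.
\]
Then $\theta^*\sigma=1$. For $f\in\cld$ we have
$(\Delta T)(\xi\ots f)=\sigma_{12}Tf$ and
\[
(\Delta T)^*\theta_{12}(e_j\ots f)
=\sum_{i,k}u_{ik}^\dagger v_{ji}^\dagger\xi\ots x_k^*f
=\xi\ots x_j^*f.
\]
So (\ref{e5.1}) holds on cores of $T$ and $T^*$. Since $\Delta T$ and
its adjoint are closed, it holds in general, and lemma~\ref{t5.1}
applies.\qed

We apply this to the quantum group $\widetilde{SU}_q(1,1)$ of Koelink
\& Kustermans (\cite{kk}). None of the special functions that define
its comultiplication and its $C^*$-algebra will be needed.

\begin{xmpl}\label{t5.5}
{\rm
The coordinate functions $\alpha$ and $\gamma$ of
$\widetilde{SU}_q(1,1)$ are regular over
$C_0(\widetilde{SU}_q(1,1))$.
}
\end{xmpl}
\prf
We use the following facts from sections~1--3 of \cite{kk}, amplified
to the standard representation. There is a common invariant core $\cld$
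for $\alpha,\gamma,\alpha^*,\gamma^*$, and a selfadjoint unitary $e$
that preserves $\cld$, commutes with these operators, and satisfies
$\Delta e=e\ots e$. On $\cld$,
\[
\alpha^*\alpha-\gamma^*\gamma=e=\alpha\alpha^*-q^2\gamma^*\gamma,\qquad
\gamma^*\gamma=\gamma\gamma^*,\qquad\alpha\gamma=q\gamma\alpha.
\]
On $\cld\odot\cld$ we have
$\Delta\alpha=\alpha\odot\alpha+qe\gamma^*\odot\gamma$ and
$\Delta\gamma=\gamma\odot\alpha+e\alpha^*\odot\gamma$, together with
the adjoint formulas. The relations show that $vu=1$, where
\[
u=\begin{pmatrix}\alpha&qe\gamma^*\\ \gamma&e\alpha^*\end{pmatrix},
\qquad
v=\begin{pmatrix}e\alpha^*&-e\gamma^*\\ -q\gamma&\alpha\end{pmatrix}.
\]
They also show that the four entries of $u$ have equivalent graph
norms. So theorem~\ref{t5.4} applies to both columns of $u$. It applies
to $e$ as well, so $e\in M(A)$.

Let $(\tilde\alpha,\tilde\gamma)$ be the regular operator given by the
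first column. By the equivalence of graph norms, $\tilde\alpha$ and
$\tilde\gamma$ are each closed on its domain, and they give $\alpha$
and $\gamma$ in the representation $\lambda$. The second column
provides a dense set of $b\in A$ with $\alpha^*b,\gamma^*b\in A$. So
$\tilde\alpha$ and $\tilde\gamma$ are semiregular, and
lemma~\ref{t2.1} with $\kappa=1$ shows that they are regular.\qed

\newsection{Lie groupoids}\label{s6}
The $C^*$-algebra of a groupoid need not carry a quantum group action,
but the same method works there. Let $\clg$ be a second countable
Hausdorff Lie groupoid with compact unit space $\clg^0$, range map $r$
and source map $s$. Fix a smooth right invariant Haar system $\mu_x$ on
the fibres $\clg_x=s^{-1}(x)$. Let $B=C^*(\clg)$ be the full
$C^*$-algebra, and let $\lambda_x$ be its regular representation on
$L^2(\clg_x)$.

Let $P$ be an $n\times m$ matrix of differential operators on $\clg$
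that are tangent to the fibres $\clg_x$ and commute with right
translations. Let $P_x$ be its restriction to $\clg_x$, and let
$P^\dagger$ be its formal adjoint. On $C_c^\infty(\clg)$, the matrices
$P$ and $P^\dagger$ define semiregular operators between $B^m$ and
$B^n$. We denote their closures by $T$ and $S$, so that $S\seq T^*$.

Recall that the {\em strong extension} of $P_x$ is its closure on
$C_c^\infty(\clg_x)^m$. The {\em weak extension} is defined on all
$f\in L^2$ for which the distribution $P_xf$ is in $L^2$. The operator
$T_{\lambda_x}$ is the strong extension. Indeed, it has a core spanned
by the convolutions $f*\zeta$ with $f\in C_c^\infty(\clg)^m$ and
$\zeta\in C_c^\infty(\clg_x)$, and $f*\zeta$ tends to $f|_{\clg_x}$ in
the graph norm as $\zeta$ approaches the point mass at $x$. The same
holds for $S$, so $(S_{\lambda_x})^*$ is the weak extension.

The name in the next definition is borrowed from H\"ormander
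(\cite{ho}).

\begin{dfn}\label{t6.1}
$P$ is of {\em local type} if for every $\xi\in C_c^\infty(\clg)$ there
are matrices $\xi'$ and $\xi''$ over $C_c^\infty(\clg)$ such that
$P(\xi f)=\xi'Pf+\xi''f$ for all smooth $f$.
\end{dfn}

Every first order system is of local type. If $\clg$ is a Lie group,
the Leibniz rule shows that so is the column formed by a basis of any
finite dimensional subcoalgebra of the enveloping algebra. Every
element of the enveloping algebra lies in such a subcoalgebra.

\begin{lmma}\label{t6.2}
Let $T_1$ and $S_1$ be closed semiregular operators over a
$C^*$-algebra, with $S_1\seq T_1^*$. If $((S_1)_\pi)^*=(T_1)_\pi$ for
all irreducible $\pi$, then $T_1$ is regular and $T_1^*=S_1$.
\end{lmma}
\prf
We have $(S_1)_\pi\seq(T_1^*)_\pi\seq((T_1)_\pi)^*=(S_1)_\pi$. By
theorem~\ref{t1.1}, $T_1$ is regular, and by symmetry so is $S_1$. The
graph projections of $S_1$ and $T_1^*$ agree in every irreducible
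representation, so they are equal.\qed

\begin{thm}\label{t6.3}
Let $P$ be of local type. The following are equivalent:
\begin{enumerate}
\item $T$ is regular over $C^*(\clg)$ and $T^*=S$,
\item $(S_\rho)^*=T_\rho$ for every Hilbert space representation $\rho$
of $C^*(\clg)$,
\item the weak and strong extensions of $P_x$ coincide for every
$x\in\clg^0$.
\end{enumerate}
\end{thm}
\prf
Clearly $1\Rightarrow2\Rightarrow3$, and lemma~\ref{t6.2} gives
$2\Rightarrow1$. We prove $3\Rightarrow2$.

Let $Y$ be the Hilbert $C(\clg^0)$-module with fibres $L^2(\clg_x)$
obtained by completing $C_c(\clg)$. Let $\Lambda$ be the regular
representation of $B$ on $Y$. By lemma~\ref{t6.2} for the algebra
$C(\clg^0)$, the operator $T_\Lambda$ is regular, with adjoint
$S_\Lambda$. Put $Z=Y\ots_{C(\clg^0)}B$ and $\delta=\Lambda\ots1$. Then
$T_\delta$ is regular, with adjoint $S_\delta$.

The module $Z$ is the completion of $C_c(\clg^{(2)})$, where
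$\clg^{(2)}=\{(g,h):s(g)=r(h)\}$, for the inner product
\[
\lgl F,F'\rgl(k)=\iint\ol{F(g,h)}\,F'(g,hk)\,
d\mu_{r(h)}(g)\,d\mu_{r(k)}(h).
\]
The operators $T_\delta$ and $S_\delta$ have cores consisting of smooth
compactly supported functions. On these they act as $P$ and $P^\dagger$
in the variable $g$. For $\xi\in C_c^\infty(\clg)$ put
\[
(\iota_\xi f)(g,h)=\xi(g)f(gh),\qquad
(\kappa_\xi F)(k)=\int\xi(kh^{-1})F(kh^{-1},h)\,d\mu_{s(k)}(h).
\]
These maps preserve smoothness and compactness of supports. Right
invariance of the Haar system gives
\[
\lgl\iota_\xi f,F\rgl=\lgl f,\kappa_{\bar\xi}F\rgl,\qquad
\kappa_{\bar\xi}\,\iota_\xi f=(c\circ r)f,\qquad
c(x):=\int|\xi(h^{-1})|^2\,d\mu_x(h).
\]
Hence $\iota_\xi$ extends to an element of $\cll(B,Z)$, with adjoint
$\kappa_{\bar\xi}$. We use the same notation for matrices of functions.
As $\clg^0$ is compact, we can choose a real $\xi$ that does not vanish
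on $\clg^0$. Dividing it by $\sqrt{c\circ r}$, we may assume that
$\kappa_\xi\iota_\xi=1$.

Since $P$ is right invariant and of local type,
\[
P\iota_\xi f=\iota_{\xi'}Pf+\iota_{\xi''}f,\qquad
P\kappa_\xi F=\kappa_{\xi'}PF+\kappa_{\xi''}F
\]
for test functions $f$ and $F$. Put
\[
\iota=\begin{pmatrix}\iota_\xi&0\\ \iota_{\xi''}&\iota_{\xi'}\end{pmatrix},
\qquad
\kappa=\begin{pmatrix}\kappa_\xi&0\\ \kappa_{\xi''}&\kappa_{\xi'}\end{pmatrix}.
\]
Then $\iota(f,Pf)=(\iota_\xi f,P\iota_\xi f)$ and
$\kappa\Gamma(T_\delta)\seq\Gamma(T)$. For
$F\in C_c^\infty(\clg^{(2)})^n$, the vector $\iota^*(-P^\dagger F,F)$
is therefore a pair of test functions orthogonal to $\Gamma(T)$. So it
has the form $(-P^\dagger f,f)$ for a test function $f$.

Now take $(v,w)\in\Gamma((S_\rho)^*)$. By what we have just seen,
$(\iota\ots1)(v,w)$ is orthogonal to all vectors
$(-P^\dagger F,F)\ots\zeta$. Hence it lies in the graph of
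$((S_\delta)_\rho)^*=(T_\delta)_\rho$. Applying $\kappa\ots1$, we get
an element of $\Gamma(T_\rho)$ whose first component is $v$. Thus
$D((S_\rho)^*)\seq D(T_\rho)$, and $(S_\rho)^*=T_\rho$.\qed

For a Lie group the third condition is automatic. The result extends
Friedrichs' theorem on weak and strong extensions (\cite{fr}) to
invariant systems of any order, in any unitary representation.

\begin{crlre}\label{t6.4}
Let $G$ be a Lie group, and let $P$ be a matrix of local type over its
complex enveloping algebra. Then the closure of $P$ is regular over
$C^*(G)$, and its adjoint is the closure of $P^\dagger$. The weak and
strong extensions of $P$ coincide in every unitary representation of
$G$.
\end{crlre}
\prf
Let $\mu$ be a right Haar measure. Choose $\phi\in C_c^\infty(G)$ with
$\int\phi(h^{-1})\,d\mu(h)=1$, and an exhaustion of $G$ by compact sets
$L_j$. Put $\chi_j(g)=\int_{L_j}\phi(gh^{-1})\,d\mu(h)$. Define
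$\chi_j'$ and $\chi_j''$ in the same way from $\phi'$ and $\phi''$.
These functions are uniformly bounded, and $\chi_j\raro1$ pointwise.
By right invariance,
\[
P(\chi_jf)=\chi_j'Pf+\chi_j''f
\]
for every distribution $f$.

Suppose that $f$ and $Pf$ are in $L^2(G)$. Then $\chi_jf$ has compact
support and lies in the domain of the weak extension. Convolution on
the right commutes with $P$. So convolving with a smooth approximate
identity shows that $\chi_jf$ lies in the domain of the strong
extension. Finally $\chi_jf\raro f$ in $L^2$, while $P(\chi_jf)$ stays
bounded. The graph of the strong extension is weakly closed, so $f$
lies in its domain. Now apply theorem~\ref{t6.3}.\qed

\begin{rmrk}\label{t6.5}
{\rm
The operator of example~\ref{t2.3} satisfies the third condition of
theorem~\ref{t6.3} but not the first. So the hypothesis of local type
cannot be omitted. It also shows that one coordinate function alone
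need not be regular, although a column containing it is.

For groupoids the third condition can fail. On the pair groupoid of the
circle, the column with entries $\partial\circ\sin(t)\,\partial$ and
$\sin(t)\,\partial$ is of local type. A function $f$ that equals
$\log|t|$ near $0$ and is smooth elsewhere lies in the domain of the
weak extension, and $\sin(t)f'(t)$ takes the value $1$ at $t=0$. On the
domain of the strong extension this value is always $0$.
}
\end{rmrk}

\begin{thebibliography}{99}
\bibitem{as} Androulidakis, I. \& Skandalis, G. : Pseudodifferential
  calculus on a singular foliation, {\em J.\ Noncommut.\ Geom.},
  5(2011), 125--152.
\bibitem{bj} Baaj, S. \& Julg, P. : Th\'eorie bivariante de Kasparov et
  op\'erateurs non born\'es dans les $C^*$-modules hilbertiens,
  {\em C.\ R.\ Acad.\ Sci.\ Paris}, S\'er.\ I, 296(1983), 875--878.
\bibitem{bs} Baaj, S. \& Skandalis, G. : $C^*$-alg\`ebres de Hopf et
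  th\'eorie de Kasparov \'equivariante, {\em $K$-Theory}, 2(1989),
  683--721.
\bibitem{bo} Boca, F. P. : Ergodic actions of compact matrix
  pseudogroups on $C^*$-algebras, {\em Ast\'erisque}, 232(1995),
  93--109.
\bibitem{bds} Brannan, M., Daws, M. \& Samei, E. : Completely bounded
  representations of convolution algebras of locally compact quantum
  groups, {\em M\"unster J.\ Math.}, 6(2013), 445--482.
\bibitem{df} De Commer, K. \& Flor\'e, M. : A field of quantum upper
  triangular matrices, arXiv:1602.02508.
\bibitem{fs} Frank, M. \& Sharifi, K. : Adjointability of densely
  defined closed operators and the Magajna--Schweizer theorem,
  {\em J.\ Operator Theory}, 63(2010), 271--282.
\bibitem{fr} Friedrichs, K. O. : The identity of weak and strong
  extensions of differential operators, {\em Trans.\ Amer.\ Math.\
  Soc.}, 55(1944), 132--151.
\bibitem{go} Goodman, R. : Elliptic and subelliptic estimates for
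  operators in an enveloping algebra, {\em Duke Math.\ J.}, 47(1980),
  819--833.
\bibitem{hil} Hilsum, M. : Fonctorialit\'e en K-th\'eorie bivariante
  pour les vari\'et\'es lipschitziennes, {\em $K$-Theory}, 3(1989),
  401--440.
\bibitem{ho} H\"ormander, L. : On the theory of general partial
  differential operators, {\em Acta Math.}, 94(1955), 161--248.
\bibitem{kl} Kaad, J. \& Lesch, M. : A local global principle for
  regular operators in Hilbert $C^*$-modules, {\em J.\ Funct.\ Anal.},
  262(2012), 4540--4569; corrigendum, 272(2017), 4403--4406.
\bibitem{kas} Kasprzak, P. : On a certain approach to quantum
  homogeneous spaces, arXiv:1007.2438.
\bibitem{kk} Koelink, E. \& Kustermans, J. : A locally compact quantum
  group analogue of the normalizer of $SU(1,1)$ in $SL(2,\IC)$,
  {\em Comm.\ Math.\ Phys.}, 233(2003), 231--296.
\bibitem{ku} Kustermans, J. : Locally compact quantum groups in the
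  universal setting, {\em Internat.\ J.\ Math.}, 12(2001), 289--338.
\bibitem{kv} Kustermans, J. \& Vaes, S. : Locally compact quantum
  groups, {\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.}, 33(2000), 837--934.
\bibitem{la} Lance, E. C. : {\sl Hilbert $C^*$-modules: A Toolkit for
  Operator Algebraists}, Cambridge University Press, 1995.
\bibitem{ma} Magajna, B. : Hilbert $C^*$-modules in which all closed
  submodules are complemented, {\em Proc.\ Amer.\ Math.\ Soc.},
  125(1997), 849--852.
\bibitem{pal} Pal, A. : Regular operators on Hilbert $C^*$-modules,
  {\em J.\ Operator Theory}, 42(1999), 331--350.
\bibitem{pa} Paschke, W. : Inner product modules over $B^*$-algebras,
  {\em Trans.\ Amer.\ Math.\ Soc.}, 182(1973), 443--468.
\bibitem{pi} Pierrot, F. : Op\'erateurs r\'eguliers dans les
  $C^*$-modules et structure des $C^*$-alg\`ebres de groupes de Lie
  semisimples complexes simplement connexes, {\em J.\ Lie Theory},
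  16(2006), 651--689.
\bibitem{rs} Reed, M. \& Simon, B. : {\sl Methods of Modern
  Mathematical Physics II}, Academic Press, 1975.
\bibitem{sc} Schweizer, J. : A description of Hilbert $C^*$-modules in
  which all closed submodules are orthogonally closed, {\em Proc.\
  Amer.\ Math.\ Soc.}, 127(1999), 2123--2125.
\bibitem{va} Vaes, S. : A new approach to induction and imprimitivity
  results, {\em J.\ Funct.\ Anal.}, 229(2005), 317--374.
\bibitem{vas} Vassout, S. : Unbounded pseudodifferential calculus on
  Lie groupoids, {\em J.\ Funct.\ Anal.}, 236(2006), 161--200.
\bibitem{wo1} Woronowicz, S. L. : Unbounded elements affiliated with
  $C^*$-algebras and non-compact quantum groups, {\em Comm.\ Math.\
  Phys.}, 136(1991), 399--432.
\bibitem{wo2} Woronowicz, S. L. : From multiplicative unitaries to
  quantum groups, {\em Internat.\ J.\ Math.}, 7(1996), 127--149.
\bibitem{wn} Woronowicz, S. L. \& Napi\'orkowski, K. : Operator theory
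  in the $C^*$-algebra framework, {\em Rep.\ Math.\ Phys.}, 31(1992),
  353--371.
\end{thebibliography}
\end{document}
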